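\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\oE}{\mathcal{E}}
\newcommand{\oN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\dL}{\mathrm{L}}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\term}[1]{\textit{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{A short proof of the multiplicative tom Dieck splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P43, 55P91}

\begin{abstract}
The multiplicative tom Dieck splitting of Blumberg and Mandell computes
the geometric fixed points of the $N_{\infty}$ ring spectrum freely
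generated by an $E_{\infty}$ ring $G$-spectrum.  We give an elementary
proof for all compact Lie groups and all $N_{\infty}$ operads.  The two
sides of the formula are bar constructions on operadic bimodules whose
non-empty spaces are free and contractible.  They are therefore
equivalent for the same reason that any two $E_{\infty}$ operads are:
both bimodules receive an equivalence from their cartesian product.
\end{abstract}

\maketitle

\section{Introduction}

Commutativity in equivariant stable homotopy theory comes in many
strengths.  At the weak end are the $E_{\infty}$ algebras in genuine
$G$-spectra.  Algebras over an $N_{\infty}$ operad~\cite{BH} carry in
addition some of the norms of Hill--Hopkins--Ravenel~\cite{HHR}.  Every
$E_{\infty}$ algebra freely generates an $N_{\infty}$ algebra, and
Blumberg and Mandell~\cite{BM} showed that adjoining norms in this way
affects geometric fixed points just as adjoining transfers affects
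categorical fixed points in the classical tom Dieck splitting.

To state their result, let $G$ be a compact Lie group, $\oN$ an
$N_{\infty}$ $G$-operad, $\oE$ an $E_{\infty}$ operad with trivial
$G$-action, and $j\colon \oE\to\oN$ a map of $G$-operads, such as the
inclusion of $\oN^{G}$.  Write $j^{\dL}_{*}$ for the derived left
adjoint of the forgetful functor from $\oN$-algebras to $\oE$-algebras,
$(-)^{\Phi K}$ for derived geometric fixed points, and
$(-)\otimes^{\dL}_{WK}EWK$ for homotopy orbits of the Weyl group, formed
in $\oE$-algebras.

\begin{thm}[Blumberg--Mandell]\label{thm:main}
For $\oE$-algebras $R$ in genuine $G$-spectra, the homotopy category of
$\oE$-algebras in non-equivariant spectra contains a natural isomorphism
\[
\coprod_{(K)} R^{\Phi K}\otimes^{\dL}_{WK}EWK
\xrightarrow{\ \simeq\ } (j^{\dL}_{*}R)^{\Phi G}.
\]
Here $(K)$ runs through the conjugacy classes of finite index closed
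subgroups for which $G/K$ is admissible for $\oN$.  On $R^{\Phi K}$, the
isomorphism is the unit of the adjunction followed by the multiplicative
transfer.
\end{thm}

This is the general form~\cite[4.1]{BM} of the splitting, and it
includes Theorems~1.2--1.4 of that paper.  Earlier cases appear
in~\cite[Ch.~IV]{BMcyc} and, implicitly for $C_{p}$, in work of
Yang~\cite{Yang}.  See~\cite{BMcircle} for an application to the circle
group.

The proof in~\cite{BM} constructs a map and then computes it.  To make
the transfers into $WK$-equivariant maps of algebras, it uses a model of
$\oN$ with a self-interchange map.  It then reduces by cell induction to
free algebras, evaluates these using the generalized orbit desuspension
spectra of~\cite[Ch.~V]{BMcyc}, and matches the resulting equivalence
with the map built from the transfers.

Our observation is that no comparison map is needed.  Each side of the
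theorem is a bar construction on a collection of spaces indexed by the
finite $G$-sets $S$, namely
\[
P(S)=\oN(S)^{G}
\qquad\text{and}\qquad
Q(S)=\oE(S/G)\times\prod_{O\in S/G}E\Aut(O),
\]
where $Q(S)$ is taken to be empty unless $S$ is admissible.  Both
collections are bimodules over $\oE$.  For admissible $S$, both spaces
are contractible and $\Aut(S)$-free.  The projections
\[
Q\longleftarrow P\times Q\longrightarrow P
\]
are therefore equivalences of bimodules, and this gives the theorem.
The argument applies to the operad $\oN$ as given.  It needs no
self-interchange model, no construction of coherent transfers, and none
of the theory of~\cite{BMcyc}.  In Section~\ref{sec:transfer} we check
that it produces the map of~\cite{BM} when that map is defined.

The ingredients have the following sources.  The product trick and the
monadic bar construction are due to May~\cite{May}, and the use of
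operadic bimodules as functors is standard~\cite{Fresse}.  Guillou and
May~\cite{GM} deduced the additive splitting for finite groups from the
fixed points of free operadic algebras in spaces.
Proposition~\ref{prop:free} below is a stable version of their
calculation and a variant of~\cite[3.1]{BM}, and the freeness and
contractibility that we exploit also enter the proof
of~\cite[3.6]{BM}.  Lemma~\ref{lem:diag} is the diagonal theorem
of~\cite[B.209]{HHR}; we include its proof in order to cover compact Lie
groups.  For finite groups, a different approach to the coherence of the
transfers, by $\infty$-categorical methods, is given in~\cite{BDL}.

\section{Background on geometric fixed points and bar constructions}
\label{sec:background}

We index operads on finite sets.  For a finite $G$-set $S$, the group
$G$ acts on $\oN(S)$ through both $\oN$ and $S$, and similarly on the
smash power $X^{\sma S}$ of a $G$-spectrum.  Thus, if $S$ is given by
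$\sigma\colon G\to\Sigma_{n}$, then $\oN(S)^{G}$ is the fixed point space
in $\oN(n)$ of the graph of $\sigma$.  We call $S$ \term{admissible} if
this space is non-empty.  The $N_{\infty}$ condition says that $\oN(n)$
is $\Sigma_{n}$-free, has the homotopy type of a
$(G\times\Sigma_{n})$-cell complex, has a $G$-fixed point, and has empty
or contractible fixed points for every closed subgroup.  For the trivial
group this defines an $E_{\infty}$ operad.  An \term{orbit} always means
a finite transitive $G$-set.

We use orthogonal spectra with $G$-action and their stable model
structure for a complete universe~\cite[III.4.2, V.1.5]{MM}.  Its cells
are $F_{V}(G/H\times D^{q})_{+}$, where $F_{V}$ is left adjoint to
evaluation at the representation $V$.  As in~\cite{BM}, weak equivalences
and fibrations of algebras are those of the underlying spectra.  We
write $\bE$ and $\bN$ for the free algebra monads.

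By the usual change of operads, we may replace $\oE$ with
$|\Sing\oE|$, and so we assume that $\oE$ is the realization of a
$\Sigma$-free simplicial operad.  Then $\bE$ preserves cofibrant
spectra, and a cofibrant $\oE$-algebra is cofibrant as a
spectrum~\cite[5.5]{BeM}.

\subsection*{Geometric fixed points}
Let $V=(V_{s})_{s\in O}$ be an orthogonal $G$-vector bundle over an
orbit $O$, and put $\Gamma V=(\bigoplus_{s}V_{s})^{G}$.  For a
$G$-spectrum $X$, define
\[
\Phi^{O}X=\int^{V}F_{\Gamma V}\Bigl(\bigwedge_{s\in O}X(V_{s})\Bigr)^{G}.
\]
The coend is over the category with morphism spaces
$(\bigwedge_{s}\mathcal{J}(V_{s},W_{s}))^{G}$, where $\mathcal{J}$ is the
indexing category for orthogonal spectra.  An equivariant family of
points $x_{s}\in X(V_{s})$ determines a point $[x]$ of
$(\Phi^{O}X)(\Gamma V)$.  Maps out of $\Phi^{O}X$, or out of a smash
product of such spectra, are determined by their values on these points.

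For $O=G/K$, evaluation at the identity coset identifies $\Phi^{O}$ with
the point-set geometric fixed point functor $\Phi^{K}$
of~\cite[\S V.4]{MM}.\footnote{Since $\Gamma V$ has the inner product of
the sum, the identification rescales suspension coordinates by
$\lambda=[G:K]^{1/2}$.  This does not affect derived functors.  For a
spectrum $Y$, the spaces $\Map([1,\lambda],Y(V))$, with suspension
coordinates rescaled by $t$ at the point $t$, define a lax symmetric
monoidal functor of $Y$.  Evaluation at the endpoints gives monoidal
level equivalences to $Y$ and to its rescaling.}
The action of $\Aut(O)$ is the residual action of $WK$.  We write
$\Phi X$ for the diagram $O\mapsto\Phi^{O}X$ on the groupoid of orbits.
We use the following standard facts; see~\cite[III.1.6, V.4.5, V.4.7,
V.4.17]{MM}.
\begin{enumerate}
\item[(a)] $\Phi^{K}$ is continuous and preserves $h$-cofibrations.  It
commutes with wedges, smashing with non-equivariant spaces, geometric
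realization, and pushouts and sequential colimits along $h$-cofibrations.
\item[(b)] $\Phi^{K}F_{V}Z\iso F_{V^{K}}Z^{K}$, and $\Phi^{K}$ preserves
cofibrant objects and weak equivalences between them.
\item[(c)] The maps $[x]\sma[y]\mapsto[(x_{s}\sma y_{s})_{s}]$ make
$\Phi^{O}$ lax symmetric monoidal, and they are isomorphisms on cofibrant
objects.
\item[(d)] The left derived functor $X^{\Phi G}$ is naturally equivalent
to the derived $G$-fixed points of $\widetilde{E}\mathcal{P}\sma X$, where
$\mathcal{P}$ is the family of proper subgroups.
\end{enumerate}
By (c), $\Phi$ takes $\oE$-algebras to diagrams of $\oE$-algebras.  By
(a), (c), and induction over the free cells of $\oE(n)$, the natural map
is an isomorphism
\begin{equation}\label{eq:commute}
\bE\Phi X\iso\Phi\bE X\qquad\text{for cofibrant }X.
\end{equation}

Call a map of spectra $\phi\colon Y\to\Phi^{G}X$ a \term{presentation} of
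$X$ if both $\phi$ and the canonical map $X^{\Phi G}\to\Phi^{G}X$ are
weak equivalences.  Presentations are stable under homotopy
equivalences, wedges, suspensions, and retracts.

\begin{lem}\label{lem:pres}
Let $\phi\colon Y\to\Phi^{G}X$ be a map of spectra.
\begin{enumerate}
\item[(i)] Suppose that $Y$ and $X$ have compatible, possibly
transfinite, filtrations by $h$-cofibrations starting at $*$.  If $\phi$
is a presentation on each filtration quotient, then it is a presentation.
\item[(ii)] Suppose that $f\colon X\to X'$ is levelwise a homeomorphism on
$G$-fixed points.  Then $\phi$ is a presentation if and only if
$\Phi^{G}f\circ\phi$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (a), (d), and the five lemma.  In (ii), $\Phi^{G}f$
is an isomorphism by definition, and $\widetilde{E}\mathcal{P}\sma f$ is
a level equivalence.
\end{proof}

\subsection*{Bimodules and bar constructions}
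Let $M$ be a functor from the groupoid of finite $G$-sets to spaces, and
let $Y$ be a diagram of spectra on the groupoid of orbits.  Put
\[
M\odot Y=\bigvee_{[S]}M(S)_{+}\sma_{\Aut(S)}\bigwedge_{O\in S/G}Y(O),
\]
where the wedge is over isomorphism classes.  We think of a point of
$M(S)$ as an operation with one input for each orbit of $S$.

\begin{defn}
A \term{bimodule} is a functor $M$ as above with natural maps
\[
\oE(I)\times\prod_{i\in I}M(S_{i})\to M\Bigl(\coprod_{i}S_{i}\Bigr),
\qquad
M(S)\times\prod_{O\in S/G}\oE(I_{O})\to M\Bigl(\coprod_{O}I_{O}\times O\Bigr)
\]
for finite sets $I$ and $I_{O}$.  These left and right actions are
required to be unital and associative and to commute with each other.
\end{defn}

The cartesian product of two bimodules is a bimodule under the diagonal
actions.  The left action makes $M\odot Y$ an $\oE$-algebra, and the
right action gives a map of algebras $M\odot\bE Y\to M\odot Y$.  For a
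diagram $Y$ of $\oE$-algebras, we therefore have the two-sided bar
construction
\[
B(M,\bE,Y)=|M\odot\bE^{\bullet}Y|.
\]
We also have the usual $B(\bE,\bE,R)$ and $B(\bN,\bE,R)$ of~\cite[\S9]{May}.
Since $\bE$ and $\bN$ commute with realization, the realization of a
simplicial algebra may be formed either in algebras or in
spectra~\cite[VII.3.3]{EKMM}.

\begin{lem}\label{lem:bar}
These bar constructions are proper: their latching maps are
$h$-cofibrations.  If the $\oE$-algebra $R$ is cofibrant as a spectrum or
$G$-spectrum, then $B(\bE,\bE,R)\to R$ is a cofibrant approximation of
$\oE$-algebras.
\end{lem}

\begin{proof}
We have $\bE^{q}X=\bigvee_{n}\oE^{\circ q}(n)_{+}\sma_{\Sigma_{n}}X^{\sma n}$,
where $\oE^{\circ q}$ is the $q$-fold composition product.  The spaces
$\oE^{\circ q}(n)$ are free $\Sigma_{n}$-CW complexes, and the degeneracies
are inclusions of subcomplexes.  Each latching map is thus obtained from
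equivariant CW pairs for finite groups by smashing, passing to orbits,
and taking wedges, and so is an $h$-cofibration.  For $B(\bE,\bE,R)$, the
latching maps in the category of algebras are $\bE$ applied to
cofibrations of spectra, so the realization is cofibrant.  The extra
degeneracy shows that the augmentation is a homotopy equivalence of
spectra.
\end{proof}

The realization of a proper simplicial spectrum $X_{\bullet}$ is homotopy
equivalent to its fat realization~\cite[App.~A]{Segal}, which is filtered
with quotients $\Sigma^{q}X_{q}$.  Realization of proper simplicial
objects therefore preserves weak equivalences and, by
Lemma~\ref{lem:pres}(i), presentations.

\section{The bimodule that computes free $\oN$-algebras}
\label{sec:free}

For a finite $G$-set $S$, the HHR diagonal is the map
\[
\Delta\colon\bigwedge_{O\in S/G}\Phi^{O}X\to\Phi^{G}(X^{\sma S}),
\qquad
\bigwedge_{O}\,[(x_{s})_{s\in O}]\mapsto\Bigl[\bigwedge_{s\in S}x_{s}\Bigr].
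\]
The formula shows that it is monoidal in $X$ and natural for
isomorphisms of $S$.

\begin{lem}\label{lem:diag}
If $X$ is cofibrant, then $\Delta$ is a presentation of $X^{\sma S}$.
\end{lem}

\begin{proof}
We allow a different cofibrant spectrum $X_{O}$ for each orbit, and
induct on the number of them that are not of the form
$F_{V}(G/H_{+}\sma S^{q})$.  If all have this form, then
$\bigwedge_{O}X_{O}^{\sma O}=F_{W}Z$, where $Z$ is the smash product of a
representation sphere with a closed smooth $G$-manifold with disjoint
base point.  This spectrum is cofibrant by equivariant
triangulation~\cite{Illman}, and (b) identifies $\Delta$ with the
identity of $F_{W^{G}}Z^{G}$.

For the inductive step, choose an $X_{O}$ not of this form, and let $T$
be the smash product of the powers belonging to the other orbits.
Passing to retracts, we may assume that $X_{O}$ is a cell complex, and we
filter it one cell at a time.  Let $X'\subset X''$ be consecutive stages,
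with quotient $C=F_{V}(G/H_{+}\sma S^{q})$.  Filter $(X'')^{\sma O}$,
starting at $(X')^{\sma O}$, by the number $r$ of factors in the new cell.
The $r$th stage is attached along the boundaries of the disks
$(D^{q})^{U}$, for the $r$-element subsets $U\subset O$.  It is therefore
an $h$-cofibration, with quotient
\[
\bigvee_{|U|=r}C^{\sma U}\sma(X')^{\sma(O\setminus U)}.
\]
For $0<r<|O|$, no such $U$ is $G$-invariant, so the smash product of this
wedge with $T$ has only the base point fixed.  It follows that
\[
\bigl((X'')^{\sma O}/(X')^{\sma O}\bigr)\sma T\to C^{\sma O}\sma T
\]
is levelwise a homeomorphism on $G$-fixed points.  The inductive
hypothesis and Lemma~\ref{lem:pres}(ii) show that $\Delta$ is a
presentation on each quotient of the cell filtration, and
Lemma~\ref{lem:pres}(i) completes the proof.
\end{proof}

\begin{defn}
Let $P(S)=\oN(S)^{G}$, with the bimodule structure given by composition in
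$\oN$:
\[
e\cdot(\xi_{i})_{i\in I}=j(e)\circ(\xi_{i})_{i\in I},
\qquad
\xi\cdot(e_{O})_{O\in S/G}=\xi\circ(j(e_{Gs}))_{s\in S}.
\]
\end{defn}

The last composite is $G$-fixed because we insert the same operation at
all points of an orbit.

\begin{lem}\label{lem:P}
The space $P(S)$ has the equivariant homotopy type of a free
$\Aut(S)$-cell complex.  It is contractible if every orbit of $S$ is
admissible, and is empty otherwise.
\end{lem}

\begin{proof}
Let $S$ have $n$ elements.  The graph subgroup defining $P(S)$ has finite
index in $G\times\Sigma_{n}$, so its fixed points in any homogeneous space
form a finite set.  Its fixed points in a cell complex equivalent to
$\oN(n)$ thus form an $\Aut(S)$-cell complex, which is free because
$\Aut(S)\leq\Sigma_{n}$.  If every orbit is admissible, the left action
produces a point of $P(S)$.  Conversely, given a point of $P(S)$, the
right action with one $I_{O}$ a singleton and the others empty produces a
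point of $P(O)$.
\end{proof}

Let $\mu\colon P(S)_{+}\sma_{\Aut(S)}X^{\sma S}\to\bN X$ be the $G$-map
induced by $P(S)\subset\oN(S)$.  Combining these maps with $\Delta$
gives
\[
\delta\colon P\odot\Phi X\to\Phi^{G}\bN X,
\qquad
(\xi,[x])\mapsto[\xi(x_{s})_{s\in S}].
\]

\begin{prop}\label{prop:free}
The map $\delta$ is a map of $\oE$-algebras, and it carries the right
action on $P$ to the map induced by $\bN\bE X\to\bN X$.  If $X$ is
cofibrant, then $\delta$ is a presentation of $\bN X$.
\end{prop}

\begin{proof}
On the points $[x]$, the two compatibilities are the following instances
of associativity in $\oN$:
\begin{align*}
j(e)\bigl(\xi_{i}(x_{s})_{s\in S_{i}}\bigr)_{i\in I}
 &=\bigl(e\cdot(\xi_{i})\bigr)(x_{s})_{s\in\coprod S_{i}},\\
\xi\bigl(j(e_{Gs})(x_{i,s})_{i\in I_{Gs}}\bigr)_{s\in S}
 &=\bigl(\xi\cdot(e_{O})\bigr)(x_{i,s})_{(i,s)\in\coprod I_{O}\times O}.
\end{align*}

Consider a $G$-fixed point $[\xi,z]$, other than the base point, in some
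level of $\oN(n)_{+}\sma_{\Sigma_{n}}X^{\sma n}$.  The $\Sigma_{n}$-orbit of
$\xi$ is $G$-invariant and free, so the stabilizer of $\xi$ in
$G\times\Sigma_{n}$ is the graph of a homomorphism
$\sigma\colon G\to\Sigma_{n}$.  This is continuous because its graph is
closed.  There are finitely many such $\sigma$.  The fixed point sets of
their graphs are disjoint closed subsets of $\oN(n)$, which $\Sigma_{n}$
permutes by conjugating $\sigma$.  Hence
\[
\mu\colon\bigvee_{[S]}P(S)_{+}\sma_{\Aut(S)}X^{\sma S}\to\bN X
\]
is levelwise a closed inclusion containing all the $G$-fixed points.  By
Lemma~\ref{lem:pres}(ii), we may replace $\bN X$ by this wedge.  By
Lemma~\ref{lem:P}, we may replace each $P(S)$ by a free cell complex.
Filtering by cells then leaves suspensions of the maps $\Delta$, and
these are presentations by Lemma~\ref{lem:diag}.
\end{proof}

\section{Proof of the splitting}
\label{sec:proof}

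We first describe the left side of Theorem~\ref{thm:main} by a bimodule.
Choose a functor $E$ on the groupoid of orbits such that $E(O)$ is a
contractible free $\Aut(O)$-CW complex if $O$ is admissible and is empty
otherwise.  For a diagram $Y$ of $\oE$-algebras on this groupoid, put
\[
L(Y)=\coprod_{[O]}Y(O)\otimes_{\Aut(O)}E(O),
\]
with all colimits and tensors formed in $\oE$-algebras.  When each $Y(O)$
is a cofibrant algebra, this is the derived coproduct of the homotopy
orbits of the $Y(O)$ for admissible $O$.

Since $\bE$ is a topological left adjoint, for any diagram $Y$ of spectra
we have
\begin{equation}\label{eq:LQ}
L(\bE Y)\iso\bE\Bigl(\bigvee_{[O]}E(O)_{+}\sma_{\Aut(O)}Y(O)\Bigr)
\iso Q\odot Y,
\end{equation}
where
\[
Q(S)=\oE(S/G)\times\prod_{O\in S/G}E(O).
\]
The second isomorphism holds because a finite $G$-set is the same thing
as a finite family of orbits.  We make $Q$ a bimodule using composition
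in $\oE$ on the first coordinate.  On the remaining coordinates, the left
action concatenates, and the right action repeats the point
$w\in E(O)$ once for each element of $I_{O}$.  Then~\eqref{eq:LQ} is an
isomorphism of algebras.  It carries $L(\bE\bE Y)\to L(\bE Y)$ to the
right action, since both are the algebra map given on generators by
\[
(w,e(y_{i})_{i\in I})\mapsto e\bigl((w,y_{i})\bigr)_{i\in I}.
\]

\begin{lem}\label{lem:product}
For every finite $G$-set $S$, the projections
\[
Q(S)\longleftarrow P(S)\times Q(S)\longrightarrow P(S)
\]
are $\Aut(S)$-homotopy equivalences.
\end{lem}

\begin{proof}
An automorphism that fixes a point of $Q(S)$ preserves each orbit of $S$,
because $\oE$ is $\Sigma$-free.  It is then the identity on each orbit
$O$, because $E(O)$ is free.  So $Q(S)$ is a free $\Aut(S)$-CW complex.
By Lemma~\ref{lem:P}, the three spaces are either all empty or all
contractible, and each has the homotopy type of a free $\Aut(S)$-CW
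complex.  The Whitehead theorem applies.
\end{proof}

The following is the point-set form of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:tech}
Let $R$ be an $\oE$-algebra that is cofibrant as a $G$-spectrum.  There
is a natural chain of weak equivalences of $\oE$-algebras
\begin{multline*}
L\,B(\bE,\bE,\Phi R)\iso B(Q,\bE,\Phi R)
\longleftarrow B(P\times Q,\bE,\Phi R)\\
\longrightarrow B(P,\bE,\Phi R)
\xrightarrow{\ \delta\ }\Phi^{G}B(\bN,\bE,R).
\end{multline*}
Its first term represents $\coprod_{(K)}R^{\Phi K}\otimes^{\dL}_{WK}EWK$,
and its last term represents $(j^{\dL}_{*}R)^{\Phi G}$.
\end{thm}

\begin{proof}
The functor $L$ commutes with realization, so~\eqref{eq:LQ} gives the
isomorphism.  By (b), each $\Phi^{O}R$ is a cofibrant spectrum that
represents the derived geometric fixed points.  By Lemma~\ref{lem:bar},
$B(\bE,\bE,\Phi^{O}R)$ is a cofibrant approximation of it as an algebra.
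This identifies the first term.

The next two maps are induced by the projections.  By
Lemma~\ref{lem:product} they are homotopy equivalences in each simplicial
degree, and so their realizations are weak equivalences.

Each $\bE^{q}R$ is a cofibrant $G$-spectrum.  By~\eqref{eq:commute} and
Proposition~\ref{prop:free}, the maps
\[
P\odot\bE^{q}\Phi R\iso P\odot\Phi\bE^{q}R
\xrightarrow{\ \delta\ }\Phi^{G}\bN\bE^{q}R
\]
form a map of simplicial $\oE$-algebras that is a presentation in each
degree.  Its realization is therefore a presentation of $B(\bN,\bE,R)$.
Thus the last map is a weak equivalence, and its target represents
$B(\bN,\bE,R)^{\Phi G}$.  Finally, $j_{*}$ commutes with realization and
$j_{*}\bE=\bN$, so
\[
B(\bN,\bE,R)\iso j_{*}B(\bE,\bE,R).
\]
This represents $j^{\dL}_{*}R$ by Lemma~\ref{lem:bar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:tech} after functorial cofibrant approximation to
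get the natural isomorphism.  To identify its restriction to
$R^{\Phi K}$, put $O=G/K$ and $A=B(\bN,\bE,R)$, and choose $\xi\in P(O)$ and
$w\in E(O)$.  The point $(\xi,(1,w))$ of $P(O)\times Q(O)$ maps
$\Phi^{O}R$ into the zero simplices of $B(P\times Q,\bE,\Phi R)$.
Continuing to the left gives the canonical map into the coproduct of
homotopy orbits.  Continuing to the right gives
\[
\Phi^{O}R\to\Phi^{O}A\xrightarrow{\ \Delta\ }\Phi^{G}(A^{\sma O})
\xrightarrow{\ \xi\ }\Phi^{G}A.
\]
The first map represents the unit, and the composite of the other two is
by definition the multiplicative transfer~\cite[2.3]{BM}.
\end{proof}

\section{Comparison with the map built from interchange}
\label{sec:transfer}

We close by checking that our isomorphism agrees with that of~\cite{BM}
as a map of algebras.  The role of a self-interchange map in~\cite[\S2]{BM}
is to provide $\Aut(O)$-maps $\xi\colon E(O)\to P(O)$ whose values
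interchange with the action of $\oE$, meaning that
\begin{equation}\label{eq:inter}
\xi(w)\circ(j(e))_{s\in O}=j(e)\circ(\xi(w))_{i\in I}
\quad\text{in }\oN(I\times O)
\end{equation}
for all $w\in E(O)$ and $e\in\oE(I)$.  (A pairing $\boxtimes$ of $\oN$ with
itself gives such data, with $\oE$ acting through $1\boxtimes(-)$ and the
transfers through $(-)\boxtimes 1$.)  For an $\oN$-algebra $A$, the
transfers $\xi(w)\circ\Delta$ are then maps of $\oE$-algebras, and they
assemble to a map $L\Phi A\to\Phi^{G}A$.  The map of~\cite[4.1]{BM} is
represented, for a cofibrant algebra $R'$, by the composite
\[
\theta\colon L\Phi R'\to L\Phi j_{*}R'\to\Phi^{G}j_{*}R'.
\]

\begin{prop}
Given maps $\xi$ satisfying~\eqref{eq:inter}, the map $\theta$ represents
the isomorphism of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Define $\tau\colon Q\to P$ by
$\tau(e,(w_{O}))=j(e)\circ(\xi(w_{O}))_{O\in S/G}$.  This respects the left
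actions by associativity and the right actions by~\eqref{eq:inter}.  Take
$R'=B(\bE,\bE,R)$, so that $L\Phi R'\iso B(Q,\bE,\Phi R)$ by (a),
\eqref{eq:commute}, and~\eqref{eq:LQ}.  Then
$\theta=\delta\circ\tau_{*}$, since in each simplicial degree both are the
algebra map that sends a generator $(w,[x])$ to $[\xi(w)(x_{s})_{s\in O}]$.
The bimodule map $(\tau,\id)\colon Q\to P\times Q$ is a section of the
projection to $Q$, and so it inverts the backward arrow of
Theorem~\ref{thm:tech} in the homotopy category.  The chain in that
theorem therefore represents $\delta\circ\tau_{*}$.
\end{proof}

\end{document}
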